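\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\bz}{\boldsymbol{\zeta}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{\bf Oracle inequalities and minimax rates in generalized linear models without variance conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study generalized linear models (GLM) with an arbitrary regular natural exponential family, an arbitrary fixed design and unrestricted coefficients. We construct a model averaging estimator of the response distributions that satisfies a Kullback-Leibler oracle inequality with leading constant one. Its remainder is explicit and is the same for all families. We then find, for every family, the minimax Kullback-Leibler risk over $k$-sparse models under the least favourable $n\times p$ design. For $3\le k\le\min(n,p)$ exactly two rates occur. The rate is the Gaussian one, $\min\{n,k\ln(ep/k)\}$, if the skewness of the family is bounded. Otherwise, and in particular for logistic and Poisson regression, it is $\min\{n,k\ln(e\max(n,p)/k)\}$. Both rates are attained without knowing $k$.
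\end{abstract}

\section{Introduction}

In Gaussian regression with $n$ observations and $p$ predictors, the price of not knowing which $k$ predictors matter is well understood. Whatever the design and the coefficients, the mean vector can be estimated with a risk of order $k\ln(ep/k)$, and this is optimal (Birg\'e \& Massart, 2001; Raskutti {\em et al.}, 2011). Averaging over models gives oracle inequalities with leading constant one (Leung \& Barron, 2006; Rigollet \& Tsybakov, 2011).

For generalized linear models the natural analogue of the squared error is the Kullback-Leibler loss. The existing theory for this loss requires the variance of the response to be bounded away from zero and infinity, or makes similar boundedness assumptions (van de Geer, 2008; Rigollet, 2012). Our starting point is the paper of Abramovich \& Grinshtein (2016). They obtained the Gaussian rate for penalized maximum likelihood when the cumulant function satisfies $b''\le{\cal U}$ on the real line and $b''\ge{\cal L}$ on the parameter set. Their upper bound is proportional to ${\cal U}/{\cal L}$ and their lower bound to ${\cal L}/{\cal U}$. The condition excludes Poisson and gamma regression. In logistic regression the bounds degenerate when a single success probability approaches zero or one.

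Two kinds of results are available without such conditions. Baraud \& Chen (2020) and Chen (2022) treat all exponential families by $\rho$-estimation. Their bounds have large leading constants and concern a Hellinger loss, which does not control the Kullback-Leibler loss. For binary responses and $d$ predictors, the sequential prediction regret is $O(d\ln n)$ for any fixed design (Qian {\em et al.}, 2024). Chardon {\em et al.} (2026) bound this regret by $d\ln(en/d)$ and show that this is also the worst-case order of the likelihood ratio statistic. A regret bound implies a Kullback-Leibler risk bound. However, the regret is infinite for Poisson, gamma and Gaussian responses, and lower bounds for the regret or for the likelihood ratio are not lower bounds for the risk.

In this paper we remove the variance conditions and determine the resulting minimax rates. First, we prove an oracle inequality with leading constant one that holds in every family, for every design and every monotone link. For a $k$-sparse model its remainder is
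$$k\ln(p/k)+3k\ln(n/k)+16k .$$
Thus, when $p\ge n$, the Gaussian rate holds in all GLM with an absolute constant. Second, we show that for the canonical link the term $k\ln(n/k)$ can be removed {\em if and only if} the skewness of the family is bounded. No intermediate behaviour is possible. Third, in ultra-high dimension the minimax risk is $(1+o(1))k\ln(p/k)$ in every family.

Section \ref{sec:proc} describes the setup and the estimator. Section \ref{sec:main} contains the upper and lower bounds and their consequences for logistic and Poisson regression. Structural constraints and aggregation are discussed in Section \ref{sec:ext}. The proofs are collected in the Appendix.

\section{Model averaging procedure for GLM}\label{sec:proc}

\subsection{Notation and preliminaries}

Let $\nu$ be a $\sigma$-finite measure on $\R$ that is not concentrated at one point, and put
$$b(\theta)=\ln\int e^{\theta y}d\nu(y),\qquad f_\theta(y)=e^{\theta y-b(\theta)} .$$
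A known scale parameter can be absorbed in $y$. We assume only that the family is {\em regular}, that is, $\Theta=\{\theta:b(\theta)<\infty\}$ is nonempty and open. We observe independent $Y_i\sim f_{\theta_i}$, $i=1,\ldots,n$, where $\bt\in\Theta^n$ is arbitrary. Write
$$KL(\theta,\zeta)=KL(f_\theta,f_\zeta)=b(\zeta)-b(\theta)-b'(\theta)(\zeta-\theta),$$
and let $KL(\bt,\bz)=\sum_iKL(\theta_i,\zeta_i)$ and $KL(\bt,S)=\inf_{\bz\in S}KL(\bt,\bz)$. The maximal skewness of the family is
$$\kappa=\sup_{\theta\in\Theta}\frac{|b'''(\theta)|}{b''(\theta)^{3/2}} .$$
It is finite exactly when the standard deviation is a Lipschitz function of the mean. This holds for the Gaussian and gamma families and fails for the binomial, Poisson and negative binomial ones.

An estimator is a vector $\bq=(q_1,\ldots,q_n)$ of densities w.r.t. $\nu$ computed from $\bY$. Its loss is
\begin{equation}\label{eq:loss}
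KL(\bt,\bq)=\sum_{i=1}^nKL(f_{\theta_i},q_i).
\end{equation}
The loss is convex in $\bq$, so any auxiliary randomization can be averaged out. For $q_i=f_{\hat\theta_i}$, (\ref{eq:loss}) is the loss of Abramovich \& Grinshtein (2016), and for binary data every estimator with finite loss has this plug-in form.

A theory for all families has to allow other densities. Indeed, take one exponential observation and a Gamma$(\alpha,1)$ prior on its rate. The best plug-in rule has Bayes risk $(\ln\Gamma)'(1+\alpha)-\ln\alpha$, which diverges as $\alpha\to0$. So the minimax risk of plug-in rules can be infinite already for $n=p=1$.

A {\em model} is a nonempty set $S\subseteq\Theta^n$. The {\em pseudo-dimension} of a set $S\subseteq\R^n$ is the largest size of an index set $J$ for which, with suitable thresholds $t_j$, the vectors $(\mathbb{I}\{\zeta_j\ge t_j\})_{j\in J}$, $\bz\in S$, take all $2^{|J|}$ values. A subset of a $D$-dimensional linear space has pseudo-dimension at most $D$, and monotone transformations of the coordinates do not increase it. Hence a GLM with $D$ predictors and any monotone link has pseudo-dimension at most $D$.

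Throughout, $\{S_m\}$ is a countable collection of models, $D_m\in\{1,\ldots,n\}$ bounds the pseudo-dimension of $S_m$, and $\Delta_m$ are weights with $\sum_me^{-\Delta_m}\le1$.

\subsection{The estimator}\label{subsec:est}

We measure parameters and observations on a common scale. Let $\tau$ be the arc length of the family in total variation, and let $T$ be the position of an observation on this scale:
$$\tau'(\theta)=\E_\theta(Y-b'(\theta))_+,\qquad T(y)=\sup\{\tau(t):b'(t)\le y\},$$
with $T(y)=\inf\tau$ if the set is empty.

Fix one of the values $D$ taken by $D_m$, and put $\delta=D/n$ and $\lambda_D=D/(10n)$. For each nonempty cell $I_l=\{\theta:l\delta\le\tau(\theta)<(l+1)\delta\}$, $l\in\mathbb{Z}$, let $g_l$ be the probability density proportional to $\sup_{\theta\in I_l}f_\theta$, and let
$$W_l(z)=\int g_l(y)\,e^{-\lambda_D|T(y)-T(z)|}d\nu(y).$$
If $D_m=D$, let $\cA_m=\{(\lfloor\tau(\zeta_j)/\delta\rfloor)_{j\le n}:\bz\in S_m\}$ be the discretized model. For $0\le i\le n$ define
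$$\Psi_{D,i}({\bf y})=e^{-3D\ln(n/D)-9D-40\lambda_Di}\sum_{m:D_m=D}e^{-\Delta_m}\sum_{a\in\cA_m}\ \prod_{j\le i}g_{a_j}(y_j)\prod_{j>i}W_{a_j}(y_j).$$
Write $\bY^{i\to u}$ for $\bY$ with $Y_i$ replaced by $u$. By the definition of $W_l$,
$$q_{D,i}(u)=e^{\lambda_D(40-|T(u)-T(Y_i)|)}\ \frac{\Psi_{D,i}(\bY^{i\to u})}{\Psi_{D,i-1}(\bY)}$$
is a probability density. The estimator is
\begin{equation}\label{eq:est}
q_i=\frac{\sum_D\Psi_{D,i-1}(\bY)^{1/2}\,q_{D,i}}{\sum_D\Psi_{D,i-1}(\bY)^{1/2}},\qquad i=1,\ldots,n .
\end{equation}

The observations before $i$ enter through their likelihood, as in the sequential mixtures of Barron (1987) and Yang \& Barron (1999). The remaining ones, including $Y_i$, enter only through wide windows, which make the sums finite. A window acts like a luckiness function in universal coding (Gr\"unwald, 2007), but here it is centred at the observation itself and is dropped once that observation has entered the likelihood. This makes it unnecessary to split the sample, which would be impossible for a general fixed design.

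\section{Main results}\label{sec:main}

\subsection{General upper bounds for the Kullback-Leibler risk}

\begin{theorem}\label{th:general}
For every regular family and every $\bt\in\Theta^n$, the estimator (\ref{eq:est}) satisfies
$$\E KL(\bt,\bq)\le\inf_m\left\{KL(\bt,S_m)+\Delta_m+3D_m\ln\frac{n}{D_m}+14D_m\right\}.$$
\end{theorem}

None of the models needs to be correct. For binary data and linear models, a bound of this type can also be deduced from the regret bounds cited in the Introduction. The point of Theorem \ref{th:general} is that it holds in all families, with the same constants.

For linear models and bounded skewness, a different estimator removes the logarithm.

\begin{theorem}\label{th:skew}
Let $\kappa<\infty$, and let each $S_m$ be the intersection of $\Theta^n$ with a linear space of dimension at most $D_m$. There is an estimator $\bq$ such that, for every $\bt\in\Theta^n$,
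$$\E KL(\bt,\bq)\le C_\kappa\inf_m\left\{KL(\bt,S_m)+\Delta_m+D_m\right\},$$
where $C_\kappa$ depends only on $\kappa$.
\end{theorem}

The condition $\kappa<\infty$ says that $b$ is self-concordant. Self-concordance has been used to analyse $M$-estimators when the sample is large enough relative to the dimension and the design (Ostrovskii \& Bach, 2021). Theorem \ref{th:skew} has no such requirement, and the variances of the $Y_i$ may differ by arbitrary factors.

\subsection{Risk bounds for sparse models}

Let $X$ be an $n\times p$ design of rank $r\ge1$. For $1\le k\le\min(n,p)$ put
$${\cal B}_X(k)=\{\bb\in\R^p:\|\bb\|_0\le k,\ X\bb\in\Theta^n\}.$$
Take as models the spans of $k$ columns of $X$, for all $k$, with $D_m=k$ and $\Delta_m=\ln\binom pk+k$. Add the span of all columns with $D_m=r$ and $\Delta_m=1$. All spans are intersected with $\Theta^n$, and empty models are dropped. Theorem \ref{th:general} gives, simultaneously for all $k$ and $\bt$,
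\begin{equation}\label{eq:sparse}
\E KL(\bt,\bq)\le\inf_{\bb\in{\cal B}_X(k)}KL(\bt,X\bb)+\min\left\{k\ln\frac pk+3k\ln\frac nk+16k,\ \ 3r\ln\frac nr+15r\right\}.
\end{equation}
The second entry of the minimum is at most $15n$. If $\kappa<\infty$, Theorem \ref{th:skew} gives
\begin{equation}\label{eq:sparse2}
\sup_{\bb\in{\cal B}_X(k)}\E KL(X\bb,\bq)\le3C_\kappa\min\left\{k\ln\frac{ep}k,\ r\right\}.
\end{equation}

We compare these bounds with the minimax risk under the least favourable design,
$$\cR(n,p,k)=\sup_{X\in\R^{n\times p}}\ \inf_{\bq}\ \sup_{\bb\in{\cal B}_X(k)}\E KL(X\bb,\bq).$$

\begin{theorem}\label{th:lower}
There is an absolute constant $c>0$ such that the following hold for every regular family and $1\le k\le\min(n,p)$.
\begin{enumerate}
\item $\cR(n,p,k)\ge c\min\{n,k\ln(ep/k)\}$.
\item If $\kappa=\infty$ and $k\ge3$, then $\cR(n,p,k)\ge c\,k\ln(en/k)$.
\item If $p/k\to\infty$ and $k\ln(p/k)=o(n)$, then $\cR(n,p,k)\ge(1-o(1))\,k\ln(p/k)$.
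\end{enumerate}
\end{theorem}

The design in the second bound is the same for all families: piecewise quadratic regression on equispaced points with known knots. That bound holds even if the relevant predictors are known.

\subsection{Adaptive minimaxity}

Combining (\ref{eq:sparse}), (\ref{eq:sparse2}) and Theorem \ref{th:lower} classifies all regular families.

\begin{corollary}\label{cor}
Let $3\le k\le\min(n,p)$. Then
$$\cR(n,p,k)\asymp\begin{cases}\min\left\{n,\ k\ln\dfrac{ep}{k}\right\},&\kappa<\infty,\\[3mm] \min\left\{n,\ k\ln\dfrac{e\max(n,p)}{k}\right\},&\kappa=\infty.\end{cases}$$
The implied constants are absolute if $\kappa=\infty$ or $p\ge n$, and otherwise depend only on $\kappa$. If $\ln(en/k)=o(\ln(p/k))$ and $k\ln(p/k)=o(n)$, then in every regular family
$$\cR(n,p,k)=(1+o(1))\,k\ln(p/k).$$
In each case the upper bound is attained by an estimator that does not depend on $k$.
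\end{corollary}

\noindent{\bf Remark 1.} Take $p=k\ge3$, so that there is no model selection. A $k$-parameter GLM then has worst-case risk of order $k$ if $\kappa<\infty$, and of order $k\ln(en/k)$ if $\kappa=\infty$. These have the form of the AIC and, roughly, the BIC complexity terms. Which of the two is the true price of a parameter depends only on the skewness.

\medskip
\noindent{\bf Remark 2.} The proof of Theorem \ref{th:general} uses only that $\Theta$ is an open interval on which $b$ is finite, so it also covers the inverse Gaussian family. The family may change with $i$ as well, provided $\tau$ and $T$ change with it. This allows known weights and unequal numbers of binomial trials.

\medskip
\noindent{\bf Remark 3.} Corollary \ref{cor} concerns the least favourable design, and particular designs may be easier. The cases $k=1,2$ with $\kappa=\infty$ and $p\ll n$ are not settled here. Like complete subset selection, our estimators are not computationally feasible in high dimension.

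\subsection{Examples: logistic and Poisson regression}

For binary data, (\ref{eq:est}) returns probabilities $\hat p_i=q_i(1)$, with $\nu$ the counting measure. Then (\ref{eq:sparse}) bounds
$$\E\sum_{i=1}^n\left\{p_i\ln\frac{p_i}{\hat p_i}+(1-p_i)\ln\frac{1-p_i}{1-\hat p_i}\right\}$$
for arbitrary $p_i\in(0,1)$. For $p\ge n$, keeping the $p_i$ away from zero and one is therefore unnecessary. For small $p$ that restriction changes the answer. The three-parameter model ${\rm logit}(p_i)=\beta_0+\beta_1i+\beta_2i^2$ has bounded risk under the restriction, and minimax risk of order $\ln n$ without it.

Poisson regression has the same rates as logistic regression. Here too they are attained by plug-in estimators.

\begin{theorem}\label{th:poisson}
For the Poisson family there is an estimator $\hat\bt\in\R^n$ such that, for every $\bt\in\R^n$,
$$\E KL(\bt,\hat\bt)\le\inf_m\left\{KL(\bt,S_m)+2\Delta_m+6D_m\ln\frac n{D_m}+CD_m\right\},$$
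where $C$ is an absolute constant.
\end{theorem}

\section{Possible extensions}\label{sec:ext}

\subsection{Structural constraints and nonlinear models}

Suppose that only $M_k$ models of size $k$ are admissible, as in ordered, hierarchical or group selection. With $\Delta_m=\ln M_k+k$, the remainder in Theorem \ref{th:general} is $\ln M_k+3k\ln(n/k)+15k$, and the one in Theorem \ref{th:skew} is of order $\ln M_k+k$. Theorems \ref{th:general} and \ref{th:poisson} do not use linearity. They apply equally to free-knot splines, trees, neural networks and other classes whose pseudo-dimension can be bounded.

\subsection{Aggregation}

Inequality (\ref{eq:sparse}) is a sharp oracle inequality for subset selection aggregation. Abramovich \& Grinshtein (2016, Section 4.2) obtained a leading constant larger than one and conjectured that averaging over models would reduce it to one. Theorem \ref{th:general} confirms this for averages of distributions, without their variance condition and, for $p\ge n$, with a remainder of order $k\ln(ep/k)$. Our aggregate need not have the form $X\hat\bb$, and we make no claim about aggregates restricted to that form.

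\section*{Appendix}

We begin with two lemmas. The first describes the scale $\tau$.

\begin{lemma}\label{lem:scale}
Let $0\le\lambda\le1/10$ and $0<\delta\le1$, and let $I_l$ and $g_l$ be as in Section \ref{subsec:est}. Then
\begin{enumerate}
\item[(a)] $\E_\theta e^{\lambda|T(Y)-\tau(\theta)|}\le e^{20\lambda}$ for all $\theta$, and hence $\E_\theta|T(Y)-\tau(\theta)|\le20$;
\item[(b)] $g_l\ge e^{-\delta}f_\theta$ for all $\theta\in I_l$;
\item[(c)] $\int g_l\,e^{\lambda|T-l\delta|}d\nu\le18$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\theta\mapsto f_\theta(y)$ is unimodal, with derivative $(y-b'(\theta))f_\theta(y)$. So for $s<t$ its maximum over $[s,t]$ is $f_s(y)+\int_s^t(y-b'(u))_+f_u(y)du$, and
\begin{equation}\label{eq:env}
\int\sup_{\theta\in[s,t]}f_\theta\,d\nu=1+\tau(t)-\tau(s).
\end{equation}
By monotone convergence, $1\le\int\sup_{I_l}f_\theta\,d\nu\le1+\delta$. This gives (b).

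Let $s,t$ be in either order, and let $\theta=(1-u)s+ut$ with $0\le u\le1$. Since $b(\theta)\ge b(t)+b'(t)(\theta-t)$,
$$\ln f_\theta-(1-u)\ln f_s-u\ln f_t=(1-u)b(s)+ub(t)-b(\theta)\le KL(t,s).$$
Thus $f_\theta\le e^{KL(t,s)}(f_s+f_t)$, and (\ref{eq:env}) yields $1+|\tau(t)-\tau(s)|\le2e^{KL(t,s)}$. In particular, $KL(t,s)>1$ whenever $|\tau(t)-\tau(s)|\ge5$. For $v$ between $s$ and $t$,
$$KL(t,s)-KL(t,v)-KL(v,s)=(b'(t)-b'(v))(v-s)\ge0 .$$
Therefore $KL(t,s)\ge\lfloor|\tau(t)-\tau(s)|/5\rfloor$.

If $T(y)>\tau(\theta)+x$, then the point $t$ with $\tau(t)=\tau(\theta)+x$ exists and $y\ge b'(t)$. Chernoff's bound gives $P_\theta(Y\ge b'(t))\le e^{-KL(t,\theta)}$. The lower tail is treated in the same way, so
$$P_\theta(|T(Y)-\tau(\theta)|>x)\le2e^{1-x/5}.$$
Integration gives $\E_\theta e^{|T(Y)-\tau(\theta)|/10}\le1+2e<e^2$, and (a) follows from Jensen's inequality.

If $T(y)>(l+1)\delta$, unimodality gives $g_l(y)\le f_t(y)$, where $\tau(t)=(l+1)\delta$. If $T(y)<l\delta$, the same holds with $\tau(t)=l\delta$. By (a), the integral in (c) is at most $e^{\lambda\delta}(1+2e^2)\le18$.
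\end{proof}

The second lemma is a weighted form of the generalized Sauer lemma of Haussler \& Long (1995), and is proved by the same induction.

\begin{lemma}\label{lem:sauer}
Let $\cA\subseteq\mathbb{Z}^N$ have pseudo-dimension at most $D$. Let $w_j:\mathbb{Z}\to[0,1]$ satisfy $\sum_lw_j(l)\le s$. Then
$$\sum_{a\in\cA}\prod_{j=1}^Nw_j(a_j)\le\sum_{j=0}^D\binom Njs^j .$$
For $D\ge1$ the right-hand side is at most $(e\max\{1,Ns/D\})^D$.
\end{lemma}

\begin{proof}
If $N=0$ or $D=0$, then $\cA$ has at most one element. Otherwise, let $\cA'$ be the projection of $\cA$ on the first $N-1$ coordinates. Let $\cA'_l$ consist of those $a'$ for which $(a',l)\in\cA$ and $(a',l')\in\cA$ for some $l'<l$. Using the threshold $l$ in the last coordinate shows that $\cA'_l$ has pseudo-dimension at most $D-1$.

Each fibre over $\cA'$ has at most one smallest element, whose weight $w_N$ is at most one. Every other element $(a',l)$ has $a'\in\cA'_l$. If $G(N,D)$ denotes the claimed bound, induction shows that the sum is at most $G(N-1,D)+sG(N-1,D-1)=G(N,D)$. The last statement follows from $\binom Njs^j\le(Ns/D)^jD^j/j!$.
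\end{proof}

\subsection*{Proof of Theorem \ref{th:general}}

Put $\Phi_i=\sum_D\Psi_{D,i}^{1/2}$.

\medskip\noindent{\em Step 1. The first and last values of $\Phi_i$.}
By Lemma \ref{lem:scale}(c), $W_l(z)\le\min\{1,18e^{-\lambda_D|l\delta-T(z)|}\}$. Hence
$$\sum_lW_l(z)\le18\left(1+\frac2{\lambda_D\delta}\right)\le378(n/D)^2 .$$
As $378e<e^7$, Lemma \ref{lem:sauer} gives $\Psi_{D,0}\le e^{-2D}$, and so $\Phi_0\le1$.

Now let $\bz\in S_m$ and $D=D_m$. Keep in $\Psi_{D,n}$ only the term corresponding to $\bz$. Since $40\lambda_Dn=4D$ and $n\delta=D$, Lemma \ref{lem:scale}(b) gives
\begin{equation}\label{eq:last}
2\ln\Phi_n(\bY)\ge\sum_{j=1}^n\ln f_{\zeta_j}(Y_j)-\Delta_m-3D\ln(n/D)-14D .
\end{equation}

\noindent{\em Step 2. One coordinate.}
Fix $i$, let $U$ be an independent copy of $Y_i$, and put
$$\alpha_D=\Psi_{D,i-1}(\bY)^{1/2},\quad\alpha'_D=\Psi_{D,i}(\bY^{i\to U})^{1/2},\quad\xi=|T(Y_i)-\tau(\theta_i)|,\quad\xi'=|T(U)-\tau(\theta_i)| .$$
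We have $|T(U)-T(Y_i)|\le\xi+\xi'$. By (\ref{eq:est}) and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:cs}
\Phi_{i-1}(\bY)\,q_i(U)\ge\sum_D\frac{(\alpha'_D)^2e^{\lambda_D(20-\xi)}}{\alpha_De^{\lambda_D(\xi'-20)}}\ge\frac{\left(\sum_D\alpha'_De^{\lambda_D(20-\xi)/2}\right)^2}{\sum_D\alpha_De^{\lambda_D(\xi'-20)}} .
\end{equation}

Each $\ln\Phi_i(\bY)$ is integrable. For the negative part, keep one term of the sum and use Lemma \ref{lem:scale} together with $\ln W_l(z)\ge-\lambda_D\int g_l|T-T(z)|d\nu$. For the positive part, use induction on $i$. If $\Phi_{i-1}$ is a.s. finite, then $q_i$ is a density, so $\ln q_i(U)$ has an integrable positive part, and (\ref{eq:cs}) bounds $2\ln\Phi_i(\bY^{i\to U})$ by $\ln q_i(U)+2\ln\Phi_{i-1}(\bY)+(\xi+\xi')/10$.

The variable $\xi$ is independent of $(\alpha'_D)$, and $\E\xi\le20$. The logarithm of a sum of exponentials is convex, and $\bY^{i\to U}$ has the law of $\bY$. Therefore
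$$\E\ln\sum_D\alpha'_De^{\lambda_D(20-\xi)/2}\ge\E\ln\Phi_i(\bY).$$
The variable $\xi'$ is independent of $(\alpha_D)$, and $\E e^{\lambda_D(\xi'-20)}\le1$. By concavity of the logarithm,
$$\E\ln\sum_D\alpha_De^{\lambda_D(\xi'-20)}\le\E\ln\Phi_{i-1}(\bY).$$
Substituting both bounds into (\ref{eq:cs}),
$$\E KL(f_{\theta_i},q_i)=\E\ln\frac{f_{\theta_i}(U)}{q_i(U)}\le\E\ln f_{\theta_i}(Y_i)+2\E\ln\Phi_{i-1}(\bY)-2\E\ln\Phi_i(\bY).$$
Summing over $i$ and using $\Phi_0\le1$ and (\ref{eq:last}) proves the theorem. \qed

\subsection*{Proof of Theorem \ref{th:skew}}

We may replace $\kappa$ by $\max(\kappa,1)$. In this proof all constants, including those implied by $\lesssim$, depend only on $\kappa$. Put
$$\sigma=\sqrt{b''},\qquad d(\theta,\zeta)=|\tau(\theta)-\tau(\zeta)|,\qquad\varphi(x)=\min(x,x^2),\qquad\rho(\bt,\bz)=\sum_i\varphi(d(\theta_i,\zeta_i)).$$

\noindent{\em Step 1. Local geometry.}
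The function $1/\sigma$ is $\kappa/2$-Lipschitz. It tends to zero at any finite endpoint of $\Theta$, because $b\to\infty$ there by regularity. Let $x=\sigma(\theta)|\zeta-\theta|$. If $x\le1/\kappa$, it follows that
\begin{equation}\label{eq:local}
\zeta\in\Theta,\qquad\tfrac23\le\sigma(\zeta)/\sigma(\theta)\le2,\qquad KL(\theta,\zeta)\le2x^2 .
\end{equation}
The last inequality bounds the moment generating function of the standardized response on $[-1/\kappa,1/\kappa]$, and hence its fourth moment. By H\"older's inequality,
$$c\,\sigma\le\tau'=\tfrac12\E|Y-\E Y|\le\sigma/2 .$$
Since $\tau$ is monotone, $d(\theta,\zeta)\gtrsim\min(x,1)$ for all $\theta,\zeta$. Fix $\epsilon\le1/(4\kappa)$ so small that $d(\theta,\zeta)\le4\epsilon$ implies $x\le1/\kappa$. Then
\begin{equation}\label{eq:near}
KL(\theta,\zeta)+KL(\theta,2\theta-\zeta)\lesssim d(\theta,\zeta)^2\quad\mbox{whenever }d(\theta,\zeta)\le4\epsilon .
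\end{equation}

\noindent{\em Step 2. Blurred observations.}
Let $Z=T(Y)+\eta$, where $\eta$ is independent of $Y$ with density $e^{-|z|/10}/20$. Denote by $\tilde f_\zeta$ the density of $Z$ when $Y\sim f_\zeta$. We claim that, with $d=d(\theta,\zeta)$,
\begin{equation}\label{eq:blur}
KL(\tilde f_\theta,\tilde f_\zeta)\lesssim\varphi(d),\qquad\int\sqrt{f_\theta f_\zeta}\,d\nu\le\int\sqrt{\tilde f_\theta\tilde f_\zeta}\,dz\le e^{-c_0\varphi(d)} .
\end{equation}

By Lemma \ref{lem:scale}(a), $\tilde f_\zeta(z)$ is within a factor $e^2$ of $e^{-|z-\tau(\zeta)|/10}/20$. Thus $|\ln(\tilde f_\theta/\tilde f_\zeta)|\le4+d/10$, which gives the first bound for $d>4\epsilon$. For $d\le4\epsilon$ it follows from (\ref{eq:near}) and the data processing inequality. The comparison of the two affinities is also data processing. Moreover, the second affinity is at most $e^2(1+d/20)e^{-d/20}$, which settles large $d$.

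It remains to show that the total variation distance between $\tilde f_\theta$ and $\tilde f_\zeta$ is $\gtrsim\min(d,1)$. The function $G(y)=P(T(y)+\eta>\tau(\theta))$ is nondecreasing. With $\mu=b'(\zeta)$,
$$\frac{\partial}{\partial\zeta}P_\zeta(Z>\tau(\theta))=\E_\zeta(Y-\mu)(G(Y)-G(\mu)),$$
and the integrand is nonnegative. Since $\E_\zeta(Y-\mu)_+\gtrsim\sigma(\zeta)$, the Paley-Zygmund inequality gives $P_\zeta(Y-\mu\ge c\sigma(\zeta))\ge c$. On this event, (\ref{eq:local}) implies $T(Y)\ge\tau(\zeta)+c'=T(\mu)+c'$. If $d(\theta,\zeta)\le1$, this makes $G(Y)-G(\mu)\gtrsim1$. So the derivative is always nonnegative, and it is $\gtrsim\tau'(\zeta)$ when $d(\theta,\zeta)\le1$. Integrating it proves (\ref{eq:blur}).

\medskip\noindent{\em Step 3. Nets.}
Fix a model $S=S_m$ and let $D=D_m$. Let $\cN=\cN_m$ be a maximal subset of $S$ whose points are more than $4\epsilon$ apart in the metric
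$$\max\Big\{\max_id(\zeta_i,\xi_i),\ \Big(D^{-1}\sum_id(\zeta_i,\xi_i)^2\Big)^{1/2}\Big\}.$$
Given $\bxi\in S$, take $\bz\in\cN$ within distance $4\epsilon$. The functions $KL(\bt,\cdot)$ and $KL(\bxi,\cdot)$ differ by an affine function, so by (\ref{eq:near})
$$KL(\bt,\bz)+KL(\bt,2\bxi-\bz)-2KL(\bt,\bxi)=KL(\bxi,\bz)+KL(\bxi,2\bxi-\bz)\lesssim D .$$
Therefore
\begin{equation}\label{eq:approx}
KL(\bt,\cN_m)\le2KL(\bt,S_m)+CD_m .
\end{equation}

\noindent{\em Step 4. The growth of the nets does not depend on $n$.}
We show that for all $\bt\in\Theta^n$ and $u\ge1$,
\begin{equation}\label{eq:count}
\#\{\bz\in\cN:\rho(\bt,\bz)\le uD\}\le(Cu)^{CD}.
\end{equation}
Since $\varphi(x+y)\le4\varphi(x)+4\varphi(y)$, we may recentre at a point of this set and multiply $u$ by $8$. So assume that $\bt\in S$ and $u\ge8$. Let $\cN^0$ be any nonempty finite subset of the set in (\ref{eq:count}).

Represent $\bz\in\cN^0$ by the vector $x$ with $x_i=\sigma(\theta_i)(\zeta_i-\theta_i)$. These vectors lie in a linear space $L$ of dimension at most $D$, and $\sum_i\min(x_i^2,1)\lesssim uD$ by Step 1. A few coordinates of $x$ may be very large, and their positions depend on $x$. We handle them by random sampling, in the manner of Clarkson \& Shor (1989).

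For $A\subseteq\{1,\ldots,n\}$ put
$$\ell_i(A)=\sup\Big\{v_i^2:v\in L,\ \sum_{j\in A}v_j^2\le1\Big\}\in[0,\infty].$$
For $i\in A$ these are the usual leverages, so $\sum_{i\in A}\ell_i(A)\le D$. For $i\notin A$ we have $\ell_i(A\cup\{i\})=\ell_i(A)/(1+\ell_i(A))$. In both cases $\min(1,\ell_i(A))\le2\ell_i(A\cup\{i\})$.

Include each index in $A$ independently with probability $1/u$. Fix $x\in\cN^0$ and let $F=\{i:|x_i|>1\}$, so that $|F|\lesssim uD$. The event $A\cap F=\emptyset$ has probability at least $e^{-CD}$. Conditionally on it, $\E\sum_{i\in A}x_i^2\lesssim D$ and, as in Cohen {\em et al.} (2015),
$$\E\sum_{i\notin F}\ell_i(A\cup\{i\})=u\,\E\sum_{i\in A}\ell_i(A)\le uD .$$
By Markov's inequality, for some $C_1\ge1$ and with conditional probability at least $1/2$,
\begin{equation}\label{eq:good}
\sum_{i=1}^n\min(1,\ell_i(A))\le C_1uD,\qquad\sum_{i\in A}x_i^2\le C_1D .
\end{equation}
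Averaging over $x$ gives one set $A$ for which (\ref{eq:good}) holds on a subset $\cN^1\subseteq\cN^0$ with $|\cN^1|\ge e^{-CD}|\cN^0|$.

Let $H=\{i:\ell_i(A)\ge1\}$, so that $|H|\le C_1uD$. Choose a linear map $z:L\to\R^D$ with $\|z(v)\|^2=\sum_{j\in A}v_j^2$. For $i\notin H$ we can write $v_i=\langle w_i,z(v)\rangle$ with $\|w_i\|^2=\ell_i(A)<1$. The points $z(x)$, $x\in\cN^1$, lie in the ball $B$ of radius $\sqrt{C_1D}$. Put
$$K=\Big\{z\in B:\ \max_{i\notin H}|\langle w_i,z\rangle|\le\epsilon,\ \ \sum_{i\notin H}\langle w_i,z\rangle^2\le\epsilon^2D\Big\}.$$

Let $\gamma=N(0,s^2I_D)$ with $s^2=\epsilon^2/(2C_1u)$. By Markov's inequality, the ball and the quadratic constraint each have $\gamma$-measure at least $1/2$. The $i$-th slab has measure at least $1-s^2\ell_i(A)/\epsilon^2\ge\exp(-2s^2\ell_i(A)/\epsilon^2)$. The Gaussian correlation inequality (Royen, 2014) states that a centred Gaussian measure of an intersection of symmetric convex sets is at least the product of their measures. Hence $\gamma(K)\ge e^{-D}/4$, and ${\rm vol}(K)\ge(2\pi s^2)^{D/2}e^{-D}/4$. It follows that ${\rm vol}(K)/{\rm vol}(2B)\ge(Cu)^{-D/2}$.

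Translating $K$ by a uniform point of $2B$, we find $\cN^2\subseteq\cN^1$ with $|\cN^2|\ge(Cu)^{-D/2}|\cN^1|$ such that all $x,x'\in\cN^2$ satisfy
\begin{equation}\label{eq:close}
\max_{i\notin H}|x_i-x_i'|\le2\epsilon,\qquad\sum_{i\notin H}(x_i-x'_i)^2\le4\epsilon^2D .
\end{equation}
Fix $x^\circ\in\cN^2$ and let $J=H\cup\{i:|x_i^\circ|>2\epsilon\}$. Then $|J|\le C_2uD$ with $C_2\ge1$. Outside $J$, every point of $\cN^2$ has $|x_i|\le4\epsilon\le1/\kappa$. On this range $\tau'\le\sigma(\theta_i)$, so $d(\zeta_i,\zeta_i')\le|x_i-x_i'|$ for $i\notin J$.

Encode $\bz\in\cN^2$ by $a_i=\lfloor(\tau(\zeta_i)-\tau(\theta_i))/h\rfloor$, $i\in J$, where $h=2\epsilon/\sqrt{C_2u}$. By (\ref{eq:close}), two points with the same code are within distance $4\epsilon$, and so they coincide. The set of codes has pseudo-dimension at most $D$. Since $d\le1+\varphi(d)$, every code satisfies
$$\sum_{i\in J}|a_i|\le|J|+(|J|+uD)/h\lesssim u^{3/2}D .$$
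Lemma \ref{lem:sauer} with the weights $\exp(-|l|u^{-3/2})$ now gives $|\cN^2|\le(Cu^{5/2})^D$. This proves (\ref{eq:count}).

Summing (\ref{eq:count}) over the shells $(j-1)D\le\rho<jD$, we obtain a constant $C_3$ such that
\begin{equation}\label{eq:sum}
\sum_{\bz\in\cN_m}e^{-c_0\rho(\bt,\bz)/2}\le\sum_{j\ge1}\left((Cj)^Ce^{-c_0(j-1)/2}\right)^{D_m}\le e^{C_3D_m}\quad\mbox{for all }\bt .
\end{equation}

\noindent{\em Step 5. Posterior distributions.}
Give each pair $(m,\bz)$ with $\bz\in\cN_m$ the weight $\pi=e^{-2\Delta_m-2C_3D_m}$. Generate $Z_i$ from $Y_i$ as in Step 2. For $A\subseteq\{1,\ldots,n\}$ put
$$L_A(\bz)=\prod_{i\in A}\frac{f_{\zeta_i}(Y_i)}{f_{\theta_i}(Y_i)}\prod_{i\notin A}\frac{\tilde f_{\zeta_i}(Z_i)}{\tilde f_{\theta_i}(Z_i)},\qquad\Lambda_A=\sum_{(m,\bz)}\pi L_A,\qquad\Pi_A=\frac{\pi L_A}{\Lambda_A}.$$
The posterior $\Pi_A$ does not involve $\bt$. We write $\Pi_A[\cdot]$ for the expectation under it, and $\rho$ for $\rho(\bt,\bz)$.

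We use the square root argument of Barron \& Cover (1991). By (\ref{eq:blur}) and (\ref{eq:sum}),
$$\E\Big(\sum\pi L_Ae^{c_0\rho}\Big)^{1/2}\le\sum\pi^{1/2}e^{-c_0\rho/2}\le1 .$$
So $\Lambda_A$ is a.s. finite, and Jensen's inequality gives $\E\ln\Lambda_A+c_0\E\Pi_A[\rho]\le0$. Keeping one term of $\Lambda_A$ gives $\E\ln\Lambda_A\ge-Q$, where $Q=\inf_{(m,\bz)}\{KL(\bt,\bz)-\ln\pi\}$. Thus, for every $A$,
\begin{equation}\label{eq:post}
-Q\le\E\ln\Lambda_A\le0,\qquad\E\Pi_A[\rho]\le Q/c_0 .
\end{equation}
By (\ref{eq:approx}), it suffices to find an estimator with risk $\lesssim Q$.

\medskip\noindent{\em Step 6. The estimator.}
For $i\notin A$ let $q_{i,A}=\Pi_A[f_{\zeta_i}]$ and $B=A\cup\{i\}$. Let $U$ be an independent copy of $Y_i$, and let a prime indicate that $Y_i$ is replaced by $U$. Then
$$\frac{q_{i,A}(U)}{f_{\theta_i}(U)}=\frac{\Lambda'_B}{\Lambda_A}\ \Pi'_B\left[\frac{\tilde f_{\zeta_i}(Z_i)}{\tilde f_{\theta_i}(Z_i)}\right].$$
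Since $\Pi'_B$ is independent of $Z_i$, Jensen's inequality and the first part of (\ref{eq:blur}) give
$$\E KL(f_{\theta_i},q_{i,A})\le\E\ln\Lambda_A-\E\ln\Lambda_B+C\,\E\Pi_B[\varphi(d(\theta_i,\zeta_i))].$$

Average this over a uniform set $B$ of size $j$ and a uniform $i\in B$. Let $q_i^{(j)}$ be the average of $q_{i,A}$ over the sets $A\not\ni i$ of size $j-1$. Let $e_j$ be the average of $\E\ln\Lambda_B$ over the sets of size $j$. By convexity and (\ref{eq:post}),
$$\frac1n\,\E KL(\bt,\bq^{(j)})\le e_{j-1}-e_j+\frac{CQ}{c_0j}.$$
Finally, let $\bq$ be the average of $\bq^{(j)}$ over $\lceil n/2\rceil\le j\le n$. There are at least $n/2$ such $j$, and the sum of $1/j$ over them is at most $2$. Telescoping and using (\ref{eq:post}) again gives $\E KL(\bt,\bq)\le2Q+4CQ/c_0$. \qed

\subsection*{Proof of Theorem \ref{th:lower}}

We use block diagonal designs, padded with zero columns, and independent priors on the blocks. The Bayes risks of the blocks then add. The rows are divided among the blocks as evenly as possible, and $N$ denotes the number of rows in a block.

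\medskip\noindent{\sc Part 1.}
Let $B(s,t)=\frac12(b(s)+b(t))-b(\frac{s+t}2)=-\ln\int\sqrt{f_sf_t}\,d\nu$. This function is continuous and, in a regular family, unbounded. So for any $N'\ge1$ we can choose $s,t$ with $N'B(s,t)=1/2$. Suppose that $N'$ observations share a parameter that is uniform on $\{s,t\}$. For every density $q$,
$$KL(f_s,q)+KL(f_t,q)\ge\frac12\int\big(\sqrt{f_s}-\sqrt{f_t}\big)^2d\nu=1-e^{-B(s,t)}\ge\frac1{4N'} .$$
The minimum of the two joint densities has integral at least $\frac12e^{-2N'B(s,t)}=1/(2e)$. The Bayes risk is therefore at least $c_1=1/(16e)$.

Use $k$ blocks, each with $P=\lfloor p/k\rfloor$ columns and one nonzero coefficient. A column of ones gives Bayes risk at least $c_1$ in a block. Alternatively, let $L=\min(N,\lfloor\log_2P\rfloor)$ and $B(s,t)=1/2$. Take as columns the vectors in $\{s,t\}^L\times\{s\}^{N-L}$, and choose one of them uniformly, with coefficient one. This gives $L$ independent two-point problems and Bayes risk at least $c_1L$. The claim follows since $\max(1,L)\ge c\min\{n/k,\ln(ep/k)\}$.

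\medskip\noindent{\sc Part 2.}
Replacing $Y$ by $-Y$ if necessary, take a sequence of points $s\in\Theta$ along which the skewness tends to $+\infty$. All limits below are along this sequence, with $N$ fixed. By regularity there is $h=h(s)>0$ with $KL(s,s+h)=\ln2$. Put $V=h(Y-b'(s))$.

Then $\E_sV=0$ and $\E_se^V=2$, so $\E_sV^3\le6\E_se^V=12$. The skewness equals $\E_sV^3/(\E_sV^2)^{3/2}$, which forces $\E_sV^2\to0$. For fixed $0<u<1$, the variables $e^{uV}$ are bounded in $L^{1/u}$ and tend to one in probability, and hence in $L^1$. Let $F=\{y:h(y-b'(s))>1\}$. Since $f_{s+uh}=f_se^{uV}/\E_se^{uV}$, we obtain
\begin{equation}\label{eq:jump}
\|f_{s+uh}-f_s\|_1\to0,\qquad P_s(F)\to0,\qquad\|f_{s+h}\mathbb{I}_{F^c}-\tfrac12f_s\|_1\to0,\qquad P_{s+h}(F)\to\tfrac12 .
\end{equation}
In words, the family is almost constant on $[s,s+h)$ and moves half of its mass to $F$ at the very end.

Use $\lfloor k/3\rfloor$ blocks, each with the three columns $(1,i,i^2)_{i\le N}$. Then $N\ge\max(2,n/k)$. In a block, choose $j$ uniformly from $\{1,\ldots,N\}$ and set
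$$\theta_i=s+h\left(1-\frac{(i-j)^2}{N^2}\right).$$
Let $P_j$ be the resulting law of the data, and let $P_0$ be the law under $\theta_i\equiv s$. By (\ref{eq:jump}), $\E_jG\ge\frac12\E_0G-o(1)$ uniformly over statistics $G$ with values in a fixed bounded subset of $[0,\infty)$.

Take any estimator and put $\alpha_i=\int_Fq_i\,d\nu$. For $i\ne j$,
$$KL(f_{\theta_i},q_i)\ge\big(\sqrt{\alpha_i}-\sqrt{P_{\theta_i}(F)}\big)^2\ge\alpha_i-o(1).$$
Once $P_{s+h}(F)\ge1/3$, data processing gives $KL(f_{\theta_j},q_j)\ge\frac13\ln(1/\alpha_j)-\ln2$. So the loss is at least $G_j-\ln2-o(1)$, where
$$G_j=\tfrac13\min\{\ln(1/\alpha_j),\ln N\}+\sum_{i\ne j}\alpha_i$$
is nonnegative and bounded.

Let $a=\sum_i\alpha_i$. The minimum above is at least $-\ln(\alpha_j+1/N)$, so by Jensen's inequality
$$\frac1N\sum_jG_j\ge\frac13\ln\frac N{1+a}+\frac a2\ge\frac13\ln N .$$
The Bayes risk of a block is thus at least $\frac16\ln N-\ln2-o(1)$. Therefore
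$$\cR(n,p,k)\ge\lfloor k/3\rfloor\left(\tfrac16\ln(n/k)-\ln2\right).$$
Together with the bound $\cR(n,p,k)\ge ck$ from Part 1, this proves the claim.

\medskip\noindent{\sc Part 3.}
Fix $s\ne t$. Let $\vartheta$ be uniform on $\{s,t\}$, and let $U,U'$ be conditionally independent with density $f_\vartheta$. Consider the mutual informations $I_1=I(\vartheta;U)$ and $I_2=I(\vartheta;U'|U)$. With $g=(f_t-f_s)/(f_t+f_s)$ we have $I_1\ge\frac12\E g(U)^2$. Bounding the Kullback-Leibler divergence by the $\chi^2$ divergence gives
$$0\le I_1-I_2=I(U;U')\le(\E g(U)^2)^2\le4I_1^2 .$$

Use $k$ blocks with $P=\lfloor p/k\rfloor$ columns each. Fix $\epsilon\in(0,1)$ and put $L=\lfloor\ln P/((1+2\epsilon)I_1)\rfloor$ and $L'=\lceil\epsilon L\rceil$. Eventually $L\le N$. Draw the first $L$ entries of all columns independently and uniformly from $\{s,t\}$, and set the other entries to $s$. Let $\bt=X_J$ be a uniformly chosen column.

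Let $\bY$ consist of the first $L$ responses, the others being uninformative. Let $Y_i'$ be conditionally independent replicates, and put ${\bf W}=(\bY,Y_1',\ldots,Y'_{L'})$. The Bayes risk averaged over $X$ is $\bar R=\sum_{i\le L}I(J;Y_i'|\bY,X)$. By symmetry and conditional independence,
$$\frac{L'}L\bar R\ge I(J;Y_1',\ldots,Y'_{L'}|\bY,X)\ge I(J;{\bf W}|X)-LI_1 .$$

We bound the last information by the soft covering argument of Wyner (1975). Let $\iota=\ln\{f({\bf W}|X_J)/f({\bf W})\}$, where $f({\bf W})$ is the density averaged over the design. Then $\iota$ is a sum of $L$ independent terms, ${\rm Var}(\iota)=O(L)$, and eventually $\E\iota=LI_1+L'I_2\le\ln P$. Applying Jensen's inequality to the columns other than $X_J$,
$$I(J;{\bf W}|X)\ge\E\iota-\E\ln(1+e^\iota/P)\ge\E\iota-\ln2-\sqrt{{\rm Var}(\iota)} .$$
Hence some design has Bayes risk at least
$$LI_2-O(\sqrt L)\ge\left(\frac{1-4I_1}{1+2\epsilon}-o(1)\right)\ln P$$
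in each block. Letting $t\to s$ and $\epsilon\to0$ completes the proof. \qed

\subsection*{Proof of Theorem \ref{th:poisson}}

We work with the means $\mu_i=e^{\theta_i}$ and the loss $K(\mu,v)=\sum_i\{\mu_i\ln(\mu_i/v_i)-\mu_i+v_i\}$. It is convex in $v$, so randomization is again harmless. Replace each model by a countable dense subset. Increase all $\Delta_m$ by $\ln2$, and add a countable dense subset of $\Theta^n$ as a saturated model with $D_m=n$ and $\Delta_m=\ln2$.

\medskip\noindent{\em Step 1. A bound for any prior.}
Placing $Y_i$ uniform points in $[0,1]$ gives independent Poisson processes $N_i$ with rates $\mu_i$. Put $Z=N(1/2)$ and $M(t)=N(1/2+t)-Z$. Let $w$ be a discrete measure on $(0,\infty)^n$ of mass at most one, independent of $M$. Let $\hat\mu(t)$ be the posterior mean given $M(t)$ under the prior $w$, and put
$$\Lambda_t(y)=\sum_vw(v)\prod_i(v_i/\mu_i)^{y_i}e^{-t(v_i-\mu_i)} .$$
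Then $\partial_t\ln\Lambda_t=\sum_i(\mu_i-\hat\mu_i(t))$, and increasing $y_i$ by one multiplies $\Lambda_t$ by $\hat\mu_i(t)/\mu_i$. For finitely supported $w$ this gives
$$-\frac d{dt}\E\ln\Lambda_t(M(t))=\E K(\mu,\hat\mu(t)),$$
a case of an identity of Atar \& Weissman (2012). Integrate over $[0,1/2]$, use $\Lambda_0(0)\le1$, and keep one term of $\Lambda_{1/2}$. For $\hat\mu=2\int_0^{1/2}\hat\mu(t)dt$ and every $v$, conditionally on $w$,
\begin{equation}\label{eq:poi}
\E K(\mu,\hat\mu)\le2\int_0^{1/2}\E K(\mu,\hat\mu(t))dt\le K(\mu,v)-2\ln w(v).
\end{equation}
Truncation and Fatou's lemma extend (\ref{eq:poi}) to countably supported $w$.

\medskip\noindent{\em Step 2. The choice of the prior.}
Let $U$ be a single uniform variable on $[0,1]$. For a model with $D_m=D$, put $\delta=D/n$ and round its mean vectors to the grid $\{(l\delta)^2:l\ge1\}$ as follows. A value $x<\delta^2$ is rounded up. A value between two grid points is rounded up when $U$ is below the relative position of $\ln x$ between their logarithms, and down otherwise.

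For fixed $U$ this map is nondecreasing. In the second case the rounded value $v$ satisfies $\E\ln v=\ln x$, and the error bound for linear interpolation of the exponential function gives $\E v\le x+2\delta^2$. Rounding a vector $x$ to $v$ therefore yields $\E K(\mu,v)\le K(\mu,x)+2D$.

Give each rounded vector $v$ of the model the weight
$$e^{-\Delta_m}\left(3e(n/D)^3\right)^{-D}\exp\Big\{-\delta\sum_i\big|\sqrt{v_i}-\sqrt{2Z_i}\big|\Big\},$$
and add the weights over the models. By Lemma \ref{lem:sauer} with $s=3(n/D)^2$, the total mass is at most one. Furthermore,
$$|\sqrt{v_i}-\sqrt{x_i}|\le1,\qquad\E|\sqrt{\mu_i}-\sqrt{2Z_i}|\le\sqrt2,\qquad\sum_i|\sqrt{x_i}-\sqrt{\mu_i}|\le\sqrt{nK(\mu,x)} .$$
So for every mean vector $x$ of the model, (\ref{eq:poi}) gives
$$\E K(\mu,\hat\mu)\le K(\mu,x)+2\Delta_m+6D\ln(n/D)+CD+2D\sqrt{K(\mu,x)/n}.$$
For the saturated model this shows that $\E K(\mu,\hat\mu)\le C'n$. If $K(\mu,x)\ge C'n$, the required inequality follows from this bound. Otherwise the last term is at most $2\sqrt{C'}D$. Taking $\hat\theta_i=\ln\hat\mu_i$ completes the proof. \qed

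\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abramovich, F. \& Grinshtein, V. (2016). Model selection and minimax estimation in generalized linear models. {\em IEEE Trans. Inform. Theory} 62. arXiv:1409.8491.

Atar, R. \& Weissman, T. (2012). Mutual information, relative entropy, and estimation in the Poisson channel. {\em IEEE Trans. Inform. Theory} 58.

Baraud, Y. \& Chen, J. (2020). Robust estimation of a regression function in exponential families. arXiv:2011.01657.

Barron, A. (1987). Are Bayes rules consistent in information? In {\em Open Problems in Communication and Computation}. Springer.

Barron, A. \& Cover, T. (1991). Minimum complexity density estimation. {\em IEEE Trans. Inform. Theory} 37.

Birg\'e, L. \& Massart, P. (2001). Gaussian model selection. {\em J. Eur. Math. Soc.} 3.

Chardon, H., Pathak, R. \& Zhivotovskiy, N. (2026). Beyond modern asymptotics for log-likelihood ratios in logistic regression. arXiv:2608.02507.

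Chen, J. (2022). Estimating a regression function in exponential families by model selection. arXiv:2203.06656.

Clarkson, K. \& Shor, P. (1989). Applications of random sampling in computational geometry, II. {\em Discrete Comput. Geom.} 4.

Cohen, M., Lee, Y. T., Musco, C., Musco, C., Peng, R. \& Sidford, A. (2015). Uniform sampling for matrix approximation. {\em Proc. ITCS}.

Gr\"unwald, P. (2007). {\em The Minimum Description Length Principle}. MIT Press.

Haussler, D. \& Long, P. (1995). A generalization of Sauer's lemma. {\em J. Combin. Theory Ser. A} 71.

Leung, G. \& Barron, A. (2006). Information theory and mixing least-squares regressions. {\em IEEE Trans. Inform. Theory} 52.

Ostrovskii, D. \& Bach, F. (2021). Finite-sample analysis of $M$-estimators using self-concordance. {\em Electron. J. Stat.} 15.

Qian, J., Rakhlin, A. \& Zhivotovskiy, N. (2024). Refined risk bounds for unbounded losses via transductive priors. arXiv:2410.21621.

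Raskutti, G., Wainwright, M. \& Yu, B. (2011). Minimax rates of estimation for high-dimensional linear regression over $\ell_q$-balls. {\em IEEE Trans. Inform. Theory} 57.

Rigollet, P. (2012). Kullback-Leibler aggregation and misspecified generalized linear models. {\em Ann. Statist.} 40.

Rigollet, P. \& Tsybakov, A. (2011). Exponential screening and optimal rates of sparse estimation. {\em Ann. Statist.} 39.

Royen, T. (2014). A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. {\em Far East J. Theor. Stat.} 48.

van de Geer, S. (2008). High-dimensional generalized linear models and the Lasso. {\em Ann. Statist.} 36.

Wyner, A. (1975). The common information of two dependent random variables. {\em IEEE Trans. Inform. Theory} 21.

Yang, Y. \& Barron, A. (1999). Information-theoretic determination of minimax rates of convergence. {\em Ann. Statist.} 27.

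\endgroup

\end{document}
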